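\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{examples}[proposition]{Examples}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\ot}{\otimes}
\newcommand{\e}{\varepsilon}
\newcommand{\bt}{\overline{\tau}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\sw}[1]{_{(#1)}}
\newcommand{\co}[1]{_{[#1]}}
\newcommand{\la}{\triangleright}
\newcommand{\ra}{\triangleleft}

\begin{document}

\title[Factorizations of Hopf algebras]
{Factorizations of Hopf algebras are quantum doubles modulo the cocenter}
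\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be a Hopf algebra with bijective antipode which is the product
of two Hopf subalgebras $A$ and $H$. The field, the dimensions and the
intersection $A\cap H$ are arbitrary. We show that the factorization
determines a skew pairing between canonical Hopf subalgebras of $A$
and $H$, and that these commute in $E$ as in a quantum double. It
follows that every bicrossed product is a cocentral extension of a
bicrossed product of cocommutative Hopf algebras by a generalized
quantum double. If $A$ and $H$ have trivial Hopf cocenter, then their
matched pairs are exactly their skew pairings, and a unique
factorization theorem decides when two of the products are isomorphic.
For a larger class, which contains all Hopf algebras generated by
group-like and skew-primitive elements, we parametrize all matched
pairs by a cocommutative matched pair, two actions and an invariant
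skew pairing.
\end{abstract}

\maketitle

\section*{Introduction}

A Hopf algebra $E$ is the \emph{product} of two Hopf subalgebras $A$
and $H$ if $E=AH$. The factorization is \emph{exact} if the
multiplication $A\ot H\to E$ is bijective. Products of groups have
been studied since Ore \cite{Ore}. The Hopf algebra form of his
question is one of the two problems that Agore and Militaru bring
together in their extending structures problem \cite{AM}:

\textbf{Factorization problem:} \textit{Given two Hopf algebras $A$
and $H$, find, up to isomorphism, every Hopf algebra having an exact
factorization with factors $A$ and $H$.}

By a theorem of Majid \cite{Majid}, these Hopf algebras are the
bicrossed products $A\bowtie H$ attached to matched pairs of actions.
This turns the problem into a system of nonlinear equations. The
Schreier type theorems of \cite{AM, ABM} tell when two solutions are
equivalent, but not what the solutions are. Complete lists have been
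obtained by direct computation for particular factors, such as
Sweedler's Hopf algebra, Taft algebras and group algebras
\cite{ABM, Bontea, Agore, AN}.

Two general sources of solutions are known. The classical one consists
of matched pairs of groups, of Lie algebras and, more generally, of
cocommutative Hopf algebras. The quantum one consists of the
generalized quantum doubles $A\bowtie_\tau H$ of skew pairings $\tau$
\cite{Majid, DT}. We prove that every bicrossed product is built from
one object of each kind. Let $C(K)$ be the Hopf cocenter of a Hopf
algebra $K$ \cite{And, CK}; it is a cocommutative quotient of $K$. Let
$K_\ad\subseteq K$ be the Hopf kernel of $K\to C(K)$. For \emph{every}
matched pair of Hopf algebras with bijective antipodes there is a
canonical skew pairing $\tau$ and a cocentral exact sequence
\begin{equation}\label{eq:main}
k\longrightarrow A_\ad\bowtie_\tau H_\ad\longrightarrow A\bowtie H
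\longrightarrow C(A)\bowtie C(H)\longrightarrow k .
\end{equation}
For instance, quantized enveloping algebras, their Borel parts and the
Taft algebras have trivial cocenter. So any bicrossed product of two
of them is a generalized quantum double.

The closest earlier results concern exact factorizations of fusion
categories, a notion due to Gelaki \cite{Gelaki}. M\"uller, Pe\~na
Pollastri and Plavnik \cite{MPP} proved that such a factorization
induces exact factorizations of the universal grading group and of the
adjoint subcategory. Etingof, Nikshych and Ostrik \cite{ENO} proved
that a semisimple tensor category with the fusion rules of a Deligne
product is that Deligne product, provided both factors have trivial
universal grading group. For semisimple complex Hopf algebras these
papers give the right hand term of \eqref{eq:main}, and the whole
statement when both cocenters are trivial. In general they describe
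the left hand term only as a \emph{twisted} Deligne product, and their
arguments rest on decompositions into simple objects. Our proof uses
neither semisimplicity nor finiteness, and its main step does not use
exactness of the factorization. It starts from the symmetry condition
that appears as (2h) in \cite[Theorem 2.4]{AM}.

Here is the plan of the paper. Section~\ref{se:prel} collects what we
need about quantum doubles and the cocenter. In
Section~\ref{se:pairing} we attach a skew pairing to an arbitrary
product $E=AH$ (Theorem~\ref{th:pairing}) and deduce \eqref{eq:main}
(Theorem~\ref{th:structure}). Two consequences are that a complement
with trivial cocenter is unique, and that on a Hopf algebra with
trivial cocenter every braiding operator comes from a coquasitriangular
structure. Section~\ref{se:class} deals with classification.
Theorem~\ref{th:unique} is a unique factorization theorem for Hopf
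algebras with trivial cocenter. For indecomposable factors it gives
the classification of their bicrossed products up to arbitrary Hopf
algebra isomorphisms (Corollary~\ref{co:iso}).
Theorem~\ref{th:datum} parametrizes all matched pairs of
\emph{supplemented} Hopf algebras. This class contains those generated
by group-like and skew-primitive elements, and all finite dimensional
pointed Hopf algebras in characteristic zero.

The cocommutative case, which contains Ore's problem for exact
factorizations of groups, is an input for our results and is not solved
here. For factors that are not supplemented, such as
$\mathcal O(SL_2)$, we prove \eqref{eq:main} but do not parametrize
the extensions that occur.

\section{Preliminaries}\label{se:prel}

We work over an arbitrary field $k$. \emph{All Hopf algebras, and in
particular all Hopf subalgebras, are assumed to have a bijective
antipode $S$.} We write $K^+=\ker\e$ and $\Delta(x)=x\sw1\ot x\sw2$.
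Left and right coactions are written $u\mapsto u\co{-1}\ot u\co0$ and
$v\mapsto v\co0\ot v\co1$. The coefficient coalgebra of a comodule $M$
is $\cf(M)$. If $Z$ is a subcoalgebra of a Hopf algebra, then
$\langle Z\rangle$ denotes the Hopf subalgebra it generates, that is,
the subalgebra generated by all $S^n(Z)$, $n\in\mathbb Z$. The sum
$K_c$ of all cocommutative subcoalgebras of $K$ is a cocommutative
Hopf subalgebra.

\begin{lemma}\label{le:gen}
Let $Z$ be a subcoalgebra of a Hopf algebra $K$.

$(1)$ Two algebra maps $K\to R$ which agree on $Z$ agree on
$\langle Z\rangle$.

$(2)$ Let $Q$ be a right comodule over some coalgebra and $X=\cf(Q)$.
View $X^*$ as a subalgebra of $\End(Q)$ by
$\phi\cdot v=v\co0\phi(v\co1)$. If $f:K\to\End(Q)$ is an algebra map
and $f(Z)\subseteq X^*$, then $f(\langle Z\rangle)\subseteq X^*$.
\end{lemma}

\begin{proof}
In both parts it suffices to pass from $Z$ to the subcoalgebras
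$S^{\pm1}(Z)$. For an algebra map $f:K\to R$, the map $fS|_Z$ is the
convolution inverse of $f|_Z$ in $\Hom(Z,R)$, and $fS^{-1}|_Z$ is its
inverse in $\Hom(Z^{\rm cop},R)$. This proves (1).

For (2) we may assume $\dim Z<\infty$. The algebra $\Hom(Z,\End(Q))$
acts on $\Hom(Z,Q)$ by convolution, and $f$ acts invertibly. Let
$V\subseteq Q$ be a finite dimensional subcomodule. The finite
dimensional space $\Hom(Z,V)$ is stable under $f$. Hence $fS$ acts on
it as a polynomial in $f$, and so as an element of $\Hom(Z,X^*)$.
Apply this to the maps $z\mapsto\e(z)v$ with $v\in V$. We find that,
for $z\in Z$, the operator $f(Sz)$ acts on $V$ as a functional on
$\cf(V)$, necessarily unique. As $V$ varies these functionals glue to
an element of $X^*$. For $S^{-1}$, replace $Z$ by $Z^{\rm cop}$.
\end{proof}

\subsection*{Bicrossed products and quantum doubles}
Exact factorizations $E=AH$ correspond bijectively to matched pairs
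$(A,H,\la,\ra)$ \cite[Theorems 7.2.2 and 7.2.3]{Majid}; the axioms are
recalled in \cite[Section 1]{AM}. Here $\la:H\ot A\to A$ and
$\ra:H\ot A\to H$ are coalgebra maps, and $E=A\bowtie H$ is the tensor
product coalgebra with the cross relation
\[
ha=(h\sw1\la a\sw1)(h\sw2\ra a\sw2).
\]
Its antipode is bijective, with inverse
$ah\mapsto S^{-1}(h)S^{-1}(a)$. In particular $E=HA$ is an exact
factorization too. If $\ra$ is trivial, then $E$ is a smash product
$A\#H$.

A \emph{skew pairing} is a linear map $\tau:A\ot H\to k$ such that
$\tau(1,h)=\e(h)$, $\tau(a,1)=\e(a)$ and
\[
\tau(aa',h)=\tau(a,h\sw1)\tau(a',h\sw2),\qquad
\tau(a,hh')=\tau(a\sw1,h')\tau(a\sw2,h).
\]
Equivalently, $h\mapsto\tau(-,h)$ is a Hopf algebra map
$H\to(A^\circ)^{\rm op}$, where $A^\circ$ is the finite dual. The
convolution inverse of $\tau$ is
$\bt(a,h)=\tau(Sa,h)=\tau(a,S^{-1}h)$. The \emph{generalized quantum
double} $A\bowtie_\tau H$ is the bicrossed product with cross relation
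\begin{equation}\label{eq:double}
ha=\tau(a\sw1,h\sw1)\,a\sw2h\sw2\,\bt(a\sw3,h\sw3).
\end{equation}
It is a cocycle deformation of $A\ot H$ \cite{DT}, and its left action
is
\begin{equation}\label{eq:doubleaction}
h\la a=\tau\bigl(a\sw1S(a\sw3),h\bigr)\,a\sw2 .
\end{equation}

\subsection*{The adjoint subalgebra and the cocenter}
The \emph{adjoint coaction} of a Hopf algebra $K$ is
$x\mapsto x\sw1S(x\sw3)\ot x\sw2$. We denote by $K_\ad$ the Hopf
subalgebra generated by its coefficients. A coalgebra map $\pi$ on $K$
is \emph{cocentral} if $\pi(x\sw1)\ot x\sw2=\pi(x\sw2)\ot x\sw1$. The
\emph{Hopf cocenter} $C(K)$ is the universal cocentral Hopf algebra
quotient of $K$ \cite{And}. Its exact sequence and its relation to the
adjoint coaction were studied by Chirvasitu and Kasprzak \cite{CK}. We
prove the form of these facts that we need.

\begin{proposition}\label{pr:cocenter}
Let $K$ be a Hopf algebra and $B=K_\ad$.

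$(1)$ $B^+K=KB^+$ and $C(K)=K/B^+K$. This Hopf algebra is
cocommutative.

$(2)$ Let $\pi:K\to C(K)$ be the projection. Then
$B=\{x\in K\mid x\sw1\ot\pi(x\sw2)=x\ot1\}$, and $M\mapsto M/B^+M$ is
an equivalence from the category ${}_B\mathcal M^K$ of relative Hopf
modules to the category of right $C(K)$-comodules. In particular,
$C(K)=k$ if and only if $K_\ad=K$.
\end{proposition}

\begin{proof}
(1) Let $\pi:K\to K/B^+K$ be the projection of right $K$-module
coalgebras. It is cocentral, because
\[
\pi(x\sw1)\ot x\sw2=\pi\bigl(x\sw1S(x\sw3)x\sw4\bigr)\ot x\sw2
=\pi(x\sw2)\ot x\sw1 .
\]
Using this first for $xz$ and then for $x$ we get
\[
\pi(x\sw1)z\sw1\ot x\sw2z\sw2=\pi(x\sw1)z\sw2\ot x\sw2z\sw1 .
\]
Cancelling $x\sw2$ by means of $S^{-1}$ gives
$\pi(x)z\sw1\ot z\sw2=\pi(x)z\sw2\ot z\sw1$. Therefore
$\pi(x)z\sw1S(z\sw3)\ot z\sw2=\pi(x)\ot z$. By Lemma~\ref{le:gen}(1),
$B$ acts on $K/B^+K$ through $\e$, that is, $KB^+\subseteq B^+K$.
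Applying $S$ gives the other inclusion. So $\pi$ is a cocentral Hopf
algebra map, and its image is cocommutative. It is universal, since
any cocentral Hopf algebra map $\pi'$ satisfies
$\pi'(x\sw1S(x\sw3))\ot x\sw2=1\ot x$ and hence kills $B^+$.

(2) By Takeuchi's theorem \cite[Theorem 1]{Tak}, the assertions hold
as soon as $K$ is faithfully flat as a left and as a right $B$-module.
The antipode exchanges the two sides. Since $K/B$ lies in
${}_B\mathcal M^K$, it suffices to show that every
$M\in{}_B\mathcal M^K$ is flat over $B$. Flatness descends along field
extensions, so we may take $k$ algebraically closed.

Suppose first that $M=BW$ for a simple subcomodule $W$. Then
$U=\cf(W)$ has a comatrix basis $(c_{ij})$, and the adjoint coaction
sends $c_{ij}$ to $\sum_{r,s}c_{ir}S(c_{sj})\ot c_{rs}$. Thus
$US(U)\subseteq B$. The Hopf module $M\ot W^*$, on which $B$ acts
through $M$, has its coefficients in $BUS(U)\subseteq B$. It is
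therefore a free $B$-module, by the fundamental theorem of Hopf
modules, and so $M$ is projective. In general, Zorn's lemma gives a
maximal flat Hopf submodule $N\subseteq M$. If $N\ne M$, then $M/N$
contains a Hopf submodule $BW$ as above. Its preimage in $M$ is flat,
which is a contradiction.
\end{proof}

\begin{example}\label{ex:skew}
Let $g\neq1$ be group-like, $\Delta(x)=x\ot1+g\ot x$ and
$x\notin k(1-g)$. The adjoint coaction sends $x$ to
$x\ot(1-g)+g\ot x$, so $x,g\in K_\ad$. A Hopf algebra generated by
such pairs $(x,g)$ has trivial cocenter. This applies to the Taft
algebras, and to $U_q(\mathfrak g)$ and $U_q(\mathfrak b^\pm)$ with
the usual generators $K_i^{\pm1}$, $E_i$, $F_i$.
\end{example}

\section{The skew pairing of a factorization}\label{se:pairing}

Let $H$ be a Hopf subalgebra of $E$, and let $p:E\to P=E/EH^+$ be the
projection. Left multiplication and the adjoint coaction descend to
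$P$:
\[
x\cdot p(y)=p(xy),\qquad
p(y)\co{-1}\ot p(y)\co0=y\sw1S(y\sw3)\ot p(y\sw2).
\]
They satisfy the Yetter--Drinfeld condition
\begin{equation}\label{eq:YD}
(x\sw1\cdot u)\co{-1}\,x\sw2\ot(x\sw1\cdot u)\co0
=x\sw1u\co{-1}\ot x\sw2\cdot u\co0
\end{equation}
for $x\in E$ and $u\in P$. We put
\[
H^\dagger:=\langle\cf(E/EH^+)\rangle\subseteq E .
\]
For example $k^\dagger=E_\ad$. Similarly, a Hopf subalgebra $A$ gives
a projection $q:E\to Q=E/A^+E$, and $Q$ is a right module and a right
comodule:
\[
q(x)\cdot y=q(xy),\qquad
q(x)\co0\ot q(x)\co1=q(x\sw2)\ot S(x\sw1)x\sw3 .
\]
The antipode maps $\cf(E/EA^+)$ onto $\cf(Q)$, so
$A^\dagger=\langle\cf(Q)\rangle$.

The first assertion of the next lemma is a Hopf algebra version of
Ore's quasinormality.

\begin{lemma}\label{le:quasi}
We have $H^\dagger Z=ZH^\dagger$ for every subcoalgebra $Z$ of $E$.
Moreover, $H^\dagger$ is stable under the adjoint action
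$\ad(g)(y)=g\sw1yS(g\sw2)$ of $E_c$.
\end{lemma}

\begin{proof}
Put $Y=\cf(P)$. For $x\in Z$ and $u\in P$, equation \eqref{eq:YD}
gives
\begin{align*}
xu\co{-1}\ot u\co0&=(x\sw1\cdot u)\co{-1}\,x\sw2\ot
S^{-1}(x\sw3)\cdot(x\sw1\cdot u)\co0,\\
u\co{-1}x\ot u\co0&=x\sw2\,\bigl(S^{-1}(x\sw1)\cdot u\bigr)\co{-1}\ot
x\sw3\cdot\bigl(S^{-1}(x\sw1)\cdot u\bigr)\co0 .
\end{align*}
Hence $ZY=YZ$. Since $S$ permutes the subcoalgebras of $E$, the same
is true for each $S^n(Y)$, and so for $H^\dagger$.

For $g\in E_c$, equation \eqref{eq:YD} can be written as
\begin{equation}\label{eq:equiv}
(g\cdot u)\co{-1}\ot(g\cdot u)\co0=\ad(g\sw1)(u\co{-1})\ot g\sw2\cdot u\co0 .
\end{equation}
Cancelling $g\sw2$ shows that $\ad(g)(Y)\subseteq Y$. As $E_c$ is
cocommutative, its adjoint action makes $E$ a module bialgebra and
commutes with $S$. So it preserves $\langle Y\rangle$.
\end{proof}

From now on $E=AH$. The next identity expresses that $P$ and $Q$
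centralize each other. In the semisimple case these objects are dual
to the \'etale algebras which Davydov, M\"uger, Nikshych and Ostrik
\cite{DMNO} attach to fusion subcategories.

\begin{lemma}\label{le:key}
If $E=AH$, then for all $u\in P$ and $v\in Q$
\begin{equation}\label{eq:key}
u\co0\ot v\cdot S^{-1}(u\co{-1})=v\co1\cdot u\ot v\co0 .
\end{equation}
\end{lemma}

\begin{proof}
If $z=ah$ with $a\in A$ and $h\in H$, then both $p(z\sw1)\ot q(z\sw2)$
and $p(z\sw2)\ot q(z\sw1)$ equal $p(a)\ot q(h)$. So they agree for all
$z\in E$. For $z=xy$ with $x,y\in E$ this reads
\[
x\sw1\cdot p(y\sw1)\ot q(x\sw2)\cdot y\sw2
=x\sw2\cdot p(y\sw2)\ot q(x\sw1)\cdot y\sw1 .
\]
Write this equality for $x\sw2,y\sw2$ in place of $x,y$. Then act by
$S(x\sw1)$ on the first tensor factor and by $S^{-1}(y\sw1)$ on the
second. The result is
\[
p(y\sw2)\ot q(x)\cdot y\sw3S^{-1}(y\sw1)
=S(x\sw1)x\sw3\cdot p(y)\ot q(x\sw2),
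\]
which is \eqref{eq:key} for $u=p(y)$ and $v=q(x)$.
\end{proof}

\begin{theorem}\label{th:pairing}
Let $E=AH$ be a product of two Hopf subalgebras, not necessarily
exact. Put $A'=H^\dagger$ and $H'=A^\dagger$. Then $A'\subseteq A$,
$H'\subseteq H$, and there is a unique skew pairing
$\tau:A'\ot H'\to k$ such that
\begin{equation}\label{eq:onP}
b\cdot u=\tau(u\co{-1},b)\,u\co0\qquad(b\in H',\ u\in P).
\end{equation}
It also satisfies
\begin{equation}\label{eq:onQ}
v\cdot a=v\co0\,\bt(a,v\co1)\qquad(a\in A',\ v\in Q),
\end{equation}
and the multiplication $A'\bowtie_\tau H'\to E$ is a Hopf algebra map.
\end{theorem}

\begin{proof}
Put $Y=\cf(P)$ and $X=\cf(Q)$. Since $E=AH$ we have $P=p(A)$ and
$Q=q(H)$. So $Y\subseteq A$ and $X\subseteq H$, which gives the two
inclusions. A skew pairing is an algebra map $A'\to H'^*$, and
\eqref{eq:onP} prescribes it on $Y$. Uniqueness therefore follows from
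Lemma~\ref{le:gen}(1). The rest of the proof has three steps.

\emph{Step 1: the pairing on $A'\ot X$.} The formula
$f(x)v=v\cdot S^{-1}(x)$ defines an algebra map $f:E\to\End(Q)$. The
space $Y$ is spanned by the elements $a=u\co{-1}\phi(u\co0)$ with
$u\in P$ and $\phi\in P^*$. For such an element \eqref{eq:key} gives
$f(a)v=v\co0\phi(v\co1\cdot u)$, so $f(Y)\subseteq X^*$. By
Lemma~\ref{le:gen}(2), $f$ restricts to an algebra map $A'\to X^*$.
Its transpose is a coalgebra map $\theta:X\to A'^\circ$ with
\begin{equation}\label{eq:theta}
v\cdot S^{-1}(a)=v\co0\,\theta(v\co1)(a)\qquad(a\in A',\ v\in Q).
\end{equation}
Substituting this in \eqref{eq:key} we obtain
\begin{equation}\label{eq:onX}
x\cdot u=\theta(x)(u\co{-1})\,u\co0\qquad(x\in X,\ u\in P).
\end{equation}

\emph{Step 2: extension to $A'\ot H'$.} Let $F$ be the free Hopf
algebra with bijective antipode on the coalgebra $X$ \cite{Sch}. The
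image of $X$ generates $F$, and every coalgebra map from $X$ to a Hopf
algebra extends uniquely to $F$. We thus have Hopf algebra maps
$\iota:F\to H'$ and $\theta:F\to(A'^\circ)^{\rm op}$, and $\iota$ is
onto. The algebra $(A'^\circ)^{\rm op}$ acts on $P$ from the left by
$\phi\cdot u=\phi(u\co{-1})u\co0$. So $F$ acts on $P$ in two ways,
through $\iota$ and through $\theta$. By \eqref{eq:onX} and
Lemma~\ref{le:gen}(1) these actions coincide.

Let $I=\ker\iota$ and
\[
I^\perp=\{a\in A'\mid\theta(z)(a)=0\ \text{ for all }z\in I\}.
\]
Since $\theta(I)$ annihilates $P$, we have $Y\subseteq I^\perp$. The
subspace $I^\perp$ is a subalgebra because $I$ is a coideal, and it is
stable under $S^{\pm1}$ because $S(I)=I$. Hence $I^\perp=A'$, and
$\theta$ factors through $H'$. The resulting skew pairing
$\tau(a,b)=\theta(b)(a)$ satisfies \eqref{eq:onP}, and
\eqref{eq:theta} becomes \eqref{eq:onQ}.

\emph{Step 3: the cross relation.} Take $x=b\in H'$ in \eqref{eq:YD}
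and use \eqref{eq:onP} on both sides. We get
\begin{equation}\label{eq:cross}
\tau(a\sw1,b\sw1)\,a\sw2b\sw2=b\sw1a\sw1\,\tau(a\sw2,b\sw2)
\end{equation}
for all $a\in Y$. Let $j$ be the inclusion $H'\to E$, an invertible
element of the convolution algebra $\Hom(H',E)$. The formulas
\[
\Phi(a)(b)=\tau(a\sw1,b)\,a\sw2,\qquad\Psi(a)(b)=a\sw1\,\tau(a\sw2,b)
\]
define algebra maps $\Phi,\Psi:A'\to\Hom(H',E)$. Equation
\eqref{eq:cross} says that $\Phi(a)=j*\Psi(a)*j^{-1}$. By
Lemma~\ref{le:gen}(1) it holds for all $a\in A'$. Since
\eqref{eq:cross} is equivalent to \eqref{eq:double}, the
multiplication $A'\bowtie_\tau H'\to E$ is a Hopf algebra map.
\end{proof}

\begin{example}
Let $E=U_q(\mathfrak{sl}_2)$, $q^4\neq1$, with generators
$e,f,t^{\pm1}$, where $te=q^2et$ and $\Delta(e)=e\ot1+t\ot e$. It is
the product of $A=k\langle e,t^{\pm1}\rangle$ and
$H=k\langle f,t^{\pm1}\rangle$, and this factorization is not exact.
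The coaction of $P$ sends $p(e)$ to $t\ot p(e)$ and $p(e^2)$ to
$t^2\ot p(e^2)+(1-q^4)\,et\ot p(e)$. So $A'=A$, and in the same way
$H'=H$. Theorem~\ref{th:pairing} thus recovers, from the factorization
alone, Drinfeld's presentation of $E$ as a quotient of a quantum
double.
\end{example}

For exact factorizations $A'$ and $H'$ do not depend on the matched
pair. This gives our main theorem.

\begin{theorem}[Structure of bicrossed products]\label{th:structure}
Let $(A,H,\la,\ra)$ be a matched pair of Hopf algebras and
$E=A\bowtie H$.

$(1)$ We have $H^\dagger=A_\ad$ and $A^\dagger=H_\ad$. There is a
unique skew pairing $\tau:A_\ad\ot H_\ad\to k$ satisfying the first of
the following formulas, and it also satisfies the second:
\begin{align}
b\la a&=\tau\bigl(a\sw1S(a\sw3),b\bigr)\,a\sw2
&&(b\in H_\ad,\ a\in A),\label{eq:left}\\
h\ra y&=\bt\bigl(y,S(h\sw1)h\sw3\bigr)\,h\sw2
&&(h\in H,\ y\in A_\ad).\label{eq:right}
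\end{align}

$(2)$ $E_\ad=A_\ad\bowtie_\tau H_\ad$. More generally, for every Hopf
subalgebra $L\subseteq E$,
\[
L_\ad=(L_\ad\cap A_\ad)(L_\ad\cap H_\ad).
\]

$(3)$ The actions $\la$ and $\ra$ descend to the cocenters, and
$C(E)=C(A)\bowtie C(H)$.

Consequently \eqref{eq:main} is a cocentral exact sequence of Hopf
algebras.
\end{theorem}

\begin{proof}
(1) In $E=A\ot H$ we have $EH^+=A\ot H^+$ and $A^+E=A^+\ot H$. So $p$
identifies $P$ with $A$, equipped with its adjoint coaction and the
action $\la$ of $H$. Likewise $q$ identifies $Q$ with $H$, on which
$A$ acts by $\ra$. Now apply Theorem~\ref{th:pairing}.

(2) Let $\tilde p:E\to\tilde P=E/EA^+$ be the projection. As $E=HA$ is
exact, $\tilde p$ identifies $\tilde P$ with $H$ and its adjoint
coaction. Give $E$ the adjoint coaction. Then $\Delta:E\to E\ot E$ is
colinear, and hence so is
\[
\kappa=(p\ot\tilde p)\Delta:E\to P\ot\tilde P,\qquad
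\kappa(ah)=p(a\sw1)\ot a\sw2\cdot\tilde p(h).
\]
The formula shows that $\kappa$ is bijective. It embeds the subcomodule
$L$ into $p(L)\ot\tilde p(L)$. The comodule $p(L)$ is a quotient of
$L$ and a subcomodule of $P$, so its coefficients lie in
$L_\ad\cap A_\ad$. Similarly, those of $\tilde p(L)$ lie in
$L_\ad\cap H_\ad$. Therefore
\[
\cf(L)\subseteq(L_\ad\cap A_\ad)(L_\ad\cap H_\ad)\subseteq L_\ad .
\]
The middle term is a Hopf subalgebra by \eqref{eq:cross}, so it equals
$L_\ad$. For $L=E$ we obtain $E_\ad=A_\ad H_\ad$, which is
$A_\ad\bowtie_\tau H_\ad$ by Theorem~\ref{th:pairing}.

(3) Let $\Pi=\pi_A\ot\pi_H:E=A\ot H\to C(A)\ot C(H)$. Its kernel is
$A_\ad^+AH+AHH_\ad^+$, which is contained in the two-sided ideal
$EE_\ad^+$. For the reverse inclusion we show that
$\Pi(zy)=\e(y)\Pi(z)$ for $z\in E$ and $y\in E_\ad$. This is clear for
$y\in H_\ad$, so by (2) we may assume $y\in A_\ad$.
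Lemma~\ref{le:quasi} gives $HA_\ad=A_\ad H$, whence
$H\la A_\ad\subseteq A_\ad$. Thus
\begin{align*}
\Pi(ahy)&=\pi_A\bigl(a(h\sw1\la y\sw1)\bigr)\ot\pi_H(h\sw2\ra y\sw2)\\
&=\pi_A(a)\ot\pi_H(h\ra y)=\e(y)\,\pi_A(a)\ot\pi_H(h),
\end{align*}
where the last step uses \eqref{eq:right} and the cocentrality of
$\pi_H$. So $\ker\Pi=EE_\ad^+$. This says that the Hopf algebra maps
from $C(A)$ and $C(H)$ to $C(E)$ form an exact factorization.

The last assertion is Proposition~\ref{pr:cocenter} applied to $E$.
\end{proof}

Since a quantum double is a cocycle deformation of a tensor product,
(2) shows that $E_\ad$ and $A_\ad\ot H_\ad$ have equivalent tensor
categories of comodules. In the language of \cite{ENO}, the twisted
Deligne product on the adjoint subcategory is not twisted.

A \emph{complement} of $A$ in $E$ is a Hopf subalgebra $H$ such that
$E=AH$ is exact. The problem of classifying complements was posed in
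\cite{AM2}.

\begin{corollary}\label{co:trivial}
$(1)$ If $C(A)=C(H)=k$, then $\tau\mapsto A\bowtie_\tau H$ is a
bijection from the set of skew pairings $A\ot H\to k$ to the set of
matched pairs $(A,H,\la,\ra)$.

$(2)$ If $C(A)=k$ and $H$ is cocommutative, then every bicrossed
product $A\bowtie H$ is a smash product $A\#H$.

$(3)$ All complements of $A$ in a Hopf algebra $E$ have the same
adjoint subalgebra. If one of them has trivial cocenter, it is the
only complement.
\end{corollary}

\begin{proof}
(1) Here $A_\ad=A$ and $H_\ad=H$. The map is onto by
Theorem~\ref{th:structure}(2). It is injective by
\eqref{eq:doubleaction} and the uniqueness in
Theorem~\ref{th:structure}(1).

(2) By \eqref{eq:right}, the action $\ra$ is trivial.

(3) The adjoint subalgebra of any complement is $A^\dagger$. So a
complement with trivial cocenter is contained in every complement, and
exactness forces equality.
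\end{proof}

A \emph{matched pair of actions} on a Hopf algebra $K$ is a matched
pair $(K,K,\la,\ra)$ such that $xy=(x\sw1\la y\sw1)(x\sw2\ra y\sw2)$
in $K$. These correspond to the \emph{braiding operators} on $K$, which
are solutions of the braid equation \cite{GGV, FS}. For cocommutative
$K$ they are equivalent to Hopf braces \cite{AGV}. Other examples come
from coquasitriangular structures, that is, from skew pairings on
$K\ot K$ for which \eqref{eq:double} holds in $K$ itself \cite{FS}.

\begin{corollary}
A matched pair of actions on $K$ restricts on $K_\ad$ to one defined
by a coquasitriangular structure, and it induces a cocommutative Hopf
brace on $C(K)$. If $C(K)=k$, the matched pairs of actions on $K$
correspond bijectively to the coquasitriangular structures of $K$.
\end{corollary}

\begin{proof}
The defining condition says that the multiplication $K\bowtie K\to K$
is an algebra map. By Theorem~\ref{th:structure}, it restricts to an
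algebra map $K_\ad\bowtie_\tau K_\ad\to K_\ad$ and induces an algebra
map $C(K)\bowtie C(K)\to C(K)$. The last assertion follows from
Corollary~\ref{co:trivial}(1).
\end{proof}

\begin{remark}
In the unified products of \cite{AM} the second factor is only a
subcoalgebra, and the above rigidity fails. Let $A\neq k$ have trivial
cocenter and let $E=(A\ot A)\#k[C_2]$, where the generator $\sigma$ of
$C_2$ acts by the flip. Then $E$ is a unified product of $A\ot1$ and
the subcoalgebra $(1\ot A)+(1\ot A)\sigma$. However, $A\ot1$ does not
permute with the subcoalgebra $k\sigma$. By Lemma~\ref{le:quasi} and
Theorem~\ref{th:structure}(1), it therefore has no complement.
\end{remark}

\section{The classification of bicrossed products}\label{se:class}

We begin with the case of trivial cocenters. Call a Hopf algebra
$K\neq k$ \emph{indecomposable} if every exact factorization of $K$
has $k$ as one of its factors. For tensor product decompositions,
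Krull--Remak--Schmidt theorems under chain conditions were proved by
Keilberg and Schauenburg \cite{KS}. The following result concerns
arbitrary exact factorizations and needs no chain condition.

\begin{theorem}[Unique factorization]\label{th:unique}
Let $E$ be a Hopf algebra with trivial cocenter, and let
$E=AH=A_1H_1$ be two exact factorizations. Then all four factors have
trivial cocenter, and there are exact factorizations
\[
A_1=(A_1\cap A)(A_1\cap H),\qquad H_1=(H_1\cap A)(H_1\cap H).
\]
If $A_1$ and $H_1$ are indecomposable and $A,H\neq k$, then
$\{A,H\}=\{A_1,H_1\}$.
\end{theorem}

\begin{proof}
The cocenters are trivial by Theorem~\ref{th:structure}(3). So each of
the four factors equals its adjoint subalgebra, and the two formulas
follow from Theorem~\ref{th:structure}(2). They are exact because
$A\ot H\to E$ is injective. If $A_1$ and $H_1$ are indecomposable, each
of them lies in $A$ or in $H$. They cannot lie in the same factor,
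since that factor would then be $E$. So one lies in $A$ and the other
in $H$. As $E=A_1H_1=H_1A_1$, both inclusions are equalities.
\end{proof}

\begin{definition}
Two skew pairings $\tau,\tau':A\ot H\to k$ are \emph{equivalent},
written $\tau\approx\tau'$, if one of the following holds:

$(i)$ $\tau'(a,h)=\tau(\alpha(a),\beta(h))$ for Hopf algebra
automorphisms $\alpha$ of $A$ and $\beta$ of $H$;

$(ii)$ $\tau'(a,h)=\bt(\beta(h),\alpha(a))$ for Hopf algebra
isomorphisms $\alpha:A\to H$ and $\beta:H\to A$.
\end{definition}

\begin{corollary}\label{co:iso}
Let $A$ and $H$ be indecomposable Hopf algebras with trivial cocenter.
Then $\tau\mapsto A\bowtie_\tau H$ induces a bijection from the skew
pairings $A\ot H\to k$ modulo $\approx$ to the isomorphism classes of
Hopf algebras having an exact factorization with factors $A$ and $H$.
\end{corollary}

\begin{proof}
The map is onto by Corollary~\ref{co:trivial}(1). Solving
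\eqref{eq:double} for $ah$ shows that $A\bowtie_\tau H$, with its
factors taken in the other order, is $H\bowtie_{\tau^t}A$, where
$\tau^t(h,a)=\bt(a,h)$. Hence equivalent pairings give isomorphic Hopf
algebras. Conversely, by Theorem~\ref{th:unique} an isomorphism
$A\bowtie_{\tau'}H\to A\bowtie_\tau H$ either preserves the two factors
or interchanges them. Let $\alpha$ and $\beta$ be its restrictions to
$A$ and $H$. By Corollary~\ref{co:trivial}(1), $\tau'$ equals
$\tau\circ(\alpha\ot\beta)$ in the first case and
$\tau^t\circ(\alpha\ot\beta)$ in the second.
\end{proof}

We now allow nontrivial cocenters. For a Hopf algebra $K$ put
$K_0:=K_\ad\cap K_c$; this is not the coradical.

\begin{definition}
A Hopf algebra $K$ is \emph{supplemented} if $K=K_\ad K_c$.
\end{definition}

\begin{lemma}\label{le:suppl}
$K$ is supplemented if and only if $K_c\to C(K)$ is onto. In this case
the multiplication $K_\ad\ot_{K_0}K_c\to K$ is bijective, and $K_\ad$
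has trivial cocenter.
\end{lemma}

\begin{proof}
The multiplication is a morphism in ${}_{K_\ad}\mathcal M^K$. The
equivalence of Proposition~\ref{pr:cocenter}(2) takes it to
$K_c/K_0^+K_c\to C(K)$. By the same proposition, the Hopf kernel of
$K_c\to C(K)$ is $K_0$. The kernel of a map of cocommutative Hopf
algebras is generated by the augmentation ideal of its Hopf kernel
\cite{Newman}. So $K_c/K_0^+K_c\to C(K)$ is injective, and this proves
all but the last assertion. For $y\in K_\ad$ and $g\in K_c$, the
adjoint coaction sends $yg$ to $y\sw1S(y\sw3)\ot y\sw2g$. If $K$ is
supplemented, it follows that $K_\ad=(K_\ad)_\ad$.
\end{proof}

\begin{examples}
1. Cocommutative Hopf algebras are supplemented, and so are Hopf
algebras with trivial cocenter.

2. By Lemma~\ref{le:quasi}, $K_\ad K_c$ is always a subalgebra. It
contains the group-like and the primitive elements, and hence, by
Example~\ref{ex:skew}, all skew-primitive elements. So a Hopf algebra
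generated by group-like and skew-primitive elements is supplemented.

3. Let $K$ be finite dimensional and pointed, and ${\rm char}\,k=0$.
Then $C(K)$ is a group algebra, spanned by the images of the group-like
elements of $K$. So $K$ is supplemented.
\end{examples}

We need a gluing construction. Let $G$ be a cocommutative Hopf algebra
and let $D$ be a Hopf algebra which is a left $G$-module bialgebra. The
smash product $D\#G$ is then a Hopf algebra, and the action commutes
with the antipode of $D$.

\begin{lemma}\label{le:glue}
Let $N$ be a Hopf subalgebra of $D$ and also a normal Hopf subalgebra
of $G$. Assume that $G$ acts on $N$ by the adjoint action of $G$, and
that $N$ acts on $D$ by the adjoint action of $D$. Put
$\hat n=S(n\sw1)\#n\sw2$ and $\hat N^+=\{\hat n\mid n\in N^+\}$. Then
$\hat N^+(D\#G)=(D\#G)\hat N^+$ is a Hopf ideal, and the quotient of
$D\#G$ by it is $D\ot_NG$.
\end{lemma}

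\begin{proof}
For $d\in D$ and $g\in G$ the hypotheses give
\begin{align*}
\hat n\,d&=S(n\sw1)n\sw2\,d\,S(n\sw3)\#n\sw4=d\,\hat n,\\
g\,\hat n&=S(g\sw1\cdot n\sw1)\#(g\sw2\cdot n\sw2)g\sw3
=\widehat{g\sw1\cdot n}\;g\sw2 .
\end{align*}
Thus $\hat N^+$ commutes with $D$, and $G\hat N^+=\hat N^+G$. The left
and the right ideal generated by $\hat N^+$ are therefore both equal
to $D\hat N^+G$. Since $1\#n=(n\sw1\#1)\,\widehat{n\sw2}$, this space
is spanned by the elements $dn\#g-d\#ng$. It is a Hopf ideal because
it is generated by the values of the difference of two Hopf algebra
maps $N\to D\#G$.
\end{proof}

\begin{definition}\label{de:datum}
A \emph{factorization datum} for two Hopf algebras $A$ and $H$
consists of

$(i)$ a matched pair of the cocommutative Hopf algebras $A_c$ and
$H_c$, with bicrossed product $G=A_c\bowtie H_c$;

$(ii)$ left $G$-module bialgebra structures on $A_\ad$ and on $H_\ad$;

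$(iii)$ a skew pairing $\tau:A_\ad\ot H_\ad\to k$.

They are subject to the following conditions.
\begin{enumerate}
\item[(D1)] $A_c$ acts on $A_\ad$ by the adjoint action of $A$, and
$H_c$ acts on $H_\ad$ by the adjoint action of $H$.
\item[(D2)] $A_0$ and $H_0$ are normal in $G$, and $G$ acts on them by
its adjoint action.
\item[(D3)] $\tau(g\sw1\cdot a,g\sw2\cdot b)=\e(g)\tau(a,b)$.
\item[(D4)] $n\cdot a=\tau(a\sw1,n\sw1)\,a\sw2\,\bt(a\sw3,n\sw2)$ and
$m\cdot b=\bt(m\sw1,b\sw1)\,b\sw2\,\tau(m\sw2,b\sw3)$.
\end{enumerate}
Here $g\in G$, $a\in A_\ad$, $b\in H_\ad$, $m\in A_0$ and $n\in H_0$.
\end{definition}

By \eqref{eq:double}, condition (D4) says that $H_0$ acts on $A_\ad$,
and $A_0$ acts on $H_\ad$, by the adjoint action of
$A_\ad\bowtie_\tau H_\ad$.

\begin{theorem}\label{th:datum}
Let $A$ and $H$ be supplemented Hopf algebras. Then matched pairs
$(A,H,\la,\ra)$ correspond bijectively to factorization data. The
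bicrossed product attached to a datum is
\[
A\bowtie H\;\cong\;
\bigl((A_\ad\bowtie_\tau H_\ad)\,\#\,(A_c\bowtie H_c)\bigr)\big/
\bigl(n\#1-1\#n\mid n\in A_0\cup H_0\bigr).
\]
\end{theorem}

\begin{proof}
\emph{From a matched pair to a datum.} Let $E=A\bowtie H$. The
coalgebra projections of $E=A\ot H$ onto $A$ and $H$ send $E_c$ into
$A_c$ and $H_c$. So $E_c=A_cH_c$ is an exact factorization, and we
take $G=E_c$. By Lemma~\ref{le:quasi}, the adjoint action of $G$
preserves $A_\ad=H^\dagger$ and $H_\ad=A^\dagger$; this gives $(ii)$.
Let $\tau$ be the pairing of Theorem~\ref{th:structure}. Condition
(D1) is clear. Condition (D2) holds because $A_0=A_\ad\cap G$ and
$H_0=H_\ad\cap G$, and (D4) follows from
Theorem~\ref{th:structure}(2).

To prove (D3), let $u\in P$. We have
$\ad(g\sw1)(b)\cdot(g\sw2\cdot u)=g\cdot(b\cdot u)$. By \eqref{eq:onP}
and \eqref{eq:equiv} this reads
\[
\tau\bigl(\ad(g\sw1)(u\co{-1}),\ad(g\sw2)(b)\bigr)\,g\sw3\cdot u\co0
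=\tau(u\co{-1},b)\,g\cdot u\co0 .
\]
Cancelling the action on $u\co0$ gives (D3) for $a\in\cf(P)$. As
functions of $a$, both sides of (D3) are algebra maps
$A_\ad\to(G\ot H_\ad)^*$. So (D3) holds by Lemma~\ref{le:gen}(1).

\emph{From a datum to a matched pair.} Put $D=A_\ad\bowtie_\tau H_\ad$.
By (D3), the diagonal action of $G$ respects the relation
\eqref{eq:double}. Thus $D$ is a $G$-module bialgebra, and we can form
$\tilde E=D\#G$. It contains the Hopf subalgebras
$\tilde A=A_\ad\#A_c$ and $\tilde H=H_\ad\#H_c$. We have
\[
(a\#x)(b\#y)=a\,(x\sw1\cdot b)\,\#\,x\sw2y ,
\]
and the map $x\ot b\mapsto x\sw1\cdot b\ot x\sw2$ is bijective. Hence
$\tilde E=\tilde A\tilde H$ is an exact factorization.

By (D1), (D2) and (D4), Lemma~\ref{le:glue} applies to $N=A_0$ and to
$N=H_0$ in $\tilde E$. Therefore
\[
J=\hat A_0^+\tilde E+\tilde E\hat H_0^+
=(\hat A_0^+\tilde A)\ot\tilde H+\tilde A\ot(\tilde H\hat H_0^+)
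\]
is a Hopf ideal. It is the ideal in the statement. The same lemma,
applied inside $\tilde A$ and $\tilde H$, together with
Lemma~\ref{le:suppl}, shows that the multiplication maps induce Hopf
algebra isomorphisms
\[
\tilde A/\hat A_0^+\tilde A=A_\ad\ot_{A_0}A_c\cong A,\qquad
\tilde H/\tilde H\hat H_0^+=H_\ad\ot_{H_0}H_c\cong H .
\]
So $\tilde E/J$ has an exact factorization with factors $A$ and $H$.

\emph{The two constructions are mutually inverse.} Start with a matched
pair and its bicrossed product $E$. The multiplication $D\#G\to E$ is
a Hopf algebra map which kills $J$ and induces the identity of
$A\ot H$. So we recover the matched pair.

Now start with a datum. The Hopf algebras $G$ and $D$ map
isomorphically onto $A_cH_c$ and $A_\ad H_\ad$ in $\tilde E/J$, and the
given action of $G$ becomes the adjoint action. So we recover $(i)$,
$(ii)$ and the bicrossed product $D$. By Lemma~\ref{le:suppl}, $A_\ad$
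and $H_\ad$ have trivial cocenter. Hence $D$ determines $\tau$, by
Corollary~\ref{co:trivial}(1).
\end{proof}

We close with two classifications which now take only a few lines.

\begin{examples}
Let ${\rm char}\,k=0$.

1. For $n\ge1$ let $\mathcal E(n)$ be the Hopf algebra of dimension
$2^{n+1}$ generated by a group-like element $g$ and $x_1,\dots,x_n$,
with
\[
g^2=1,\quad gx_i=-x_ig,\quad x_ix_j=-x_jx_i,\quad
\Delta(x_i)=x_i\ot1+g\ot x_i .
\]
It has trivial cocenter by Example~\ref{ex:skew}. It is
indecomposable: it has only two group-like elements, so one factor of
an exact factorization is connected and finite dimensional, hence
trivial. Moreover $(\mathcal E(n)^*)^{\rm op}\cong\mathcal E(n)$.

Skew pairings $\mathcal E(n)\ot\mathcal E(m)\to k$ are therefore Hopf
algebra maps $\mathcal E(m)\to\mathcal E(n)$. Apart from the trivial
one, these fix $g$ and are given on the $x_i$ by an arbitrary
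$n\times m$ matrix. Matrices of the same rank $r$ give equivalent
pairings. The rank of the pairing as a bilinear form is invariant
under $\approx$; it is $2^{r+1}$, or $1$ for the trivial map. By
Corollary~\ref{co:iso}, there are exactly $\min(m,n)+2$ isomorphism
classes of bicrossed products of $\mathcal E(n)$ and $\mathcal E(m)$.
For $m=n=1$ these are the three Hopf algebras found by Bontea
\cite{Bontea}.

2. Let $A=U_q(\mathfrak g)$ and $H=U_{q'}(\mathfrak g')$, where
$\mathfrak g$ and $\mathfrak g'$ are semisimple of ranks $n$ and $m$,
and $q$, $q'$ are not roots of unity. The characters of $A$ kill all
$E_i$ and $F_i$ and send each $K_i$ to $\pm1$. A Hopf algebra map
$H\to(A^\circ)^{\rm op}$ therefore sends each $K_j^2$ to $1$. It then
kills $E_j$ and $F_j$, since conjugation by $K_j^2$ multiplies them by
scalars different from $1$. So the skew pairings are the bicharacters
of $C_2^n\times C_2^m$. By Corollary~\ref{co:trivial}(1), there are
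exactly $2^{nm}$ matched pairs of $U_q(\mathfrak g)$ and
$U_{q'}(\mathfrak g')$, and in each of their bicrossed products the
generators of the two factors commute up to sign.
\end{examples}

\end{document}
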